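\documentclass[letterpaper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\DeclareMathOperator{\corank}{corank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\qcal}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Speciality of monomial linear systems at general fat points of $\proj^3$ is equivalent to symbolic determinant identity testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
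We study linear systems spanned by a given set of monomials and based at general fat points. We show that the corank of any matrix of variables is the dimension of such a system in $\proj^3$, which can be constructed in polynomial time. Deciding speciality in $\proj^3$ is therefore equivalent to symbolic determinant identity testing, and an efficiently checkable criterion for it would imply new circuit lower bounds. We also disprove, in the plane, the conjecture of Dumnicki and Jarnicki that every non-special system admits a reduction algorithm. Finally, we show that Paul's exceptional partitions are strictly stronger than reduction algorithms, and that they too miss some non-special systems.
\end{abstract}

\vskip18pt

Let $\mathbb K$ be a field of characteristic zero, and let $D$ be a finite set of monomials in $n$ variables. For $\mathbf m=(m_1,\ldots,m_r)$, write $V^n_D(\mathbf m)$ for the space of linear combinations of these monomials which have multiplicity at least $m_i$ at the $i$th of $r$ general points of $\proj^n$. Following \cite{Paul}, we call $(n,D,\mathbf m)$ a \emph{triple}. It is \emph{special} if
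$$\dim V^n_D(\mathbf m)>\max\left\{0,\ \#D-\sum_i\binom{m_i+n-1}{n}\right\}.$$
The basic problem of the subject is to find an efficient way of recognizing special triples.

The classical case is that of \emph{complete} triples, where $D$ consists of all monomials of degree at most $d$. For $n=2$, the Harbourne--Hirschowitz Conjecture predicts that their speciality is always witnessed by a $(-1)$-curve. That conjecture is open. Its best-known consequence, Nagata's Conjecture, was recently proved in \cite{OpenAI}; see \cite{Ito,Tevelev} for expositions.

Arbitrary sets $D$ appear as soon as one attacks complete triples by induction. Dumnicki's reduction method \cite{Dumnicki,DJ} removes the points one at a time, each together with a suitable set of monomials. Dumnicki and Jarnicki used it to prove the Harbourne--Hirschowitz Conjecture for multiplicities up to $11$. They conjectured that every non-special system, with $D$ an arbitrary finite set, admits such a reduction algorithm \cite[Conjecture 19]{DJ}. Paul \cite{Paul} introduced exceptional partitions, which remove several points at once. In Remark 3.5 of that paper he records the conjecture as open, and notes that he knows no triple for which his method succeeds and the earlier one fails. For double points, Draisma's tropical method \cite{Draisma} is closely related.

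We show that the general problem is as hard as a central open problem of complexity theory. \emph{Symbolic determinant identity testing} (SDIT), which goes back to Edmonds \cite{Edmonds}, asks whether a square matrix whose entries are $0$, $\pm1$ and variables has determinant identically zero. It has a fast randomized algorithm, but no deterministic polynomial-time algorithm is known. Our main result, Theorem \ref{main}, attaches to any such matrix $M$ a triple in $\proj^3$, with equal multiplicities, for which
$$\dim V^3_D(\mathbf m)=\corank M.$$
The degree, the multiplicity and the number of points are all bounded by a polynomial in the size of $M$. All our results concern triples with arbitrary $D$. They neither prove nor disprove the Harbourne--Hirschowitz Conjecture.

Section \ref{setup} fixes notation. In Section \ref{plane} we give a planar triple which has an exceptional partition but no reduction algorithm. This disproves the conjecture of Dumnicki and Jarnicki, and supplies the example missing from Paul's remark.

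Section \ref{relations} contains our main tool, Theorem \ref{tool}. It shows that in $\proj^3$ one can impose prescribed linear relations on a set of monomials by adjoining further monomials. In Section \ref{constructions} we use such relations to encode a symbolic matrix, whose variables become symmetric functions of the general points.

In Section \ref{applications} we draw the consequences for complexity. We also produce a non-special triple with two points which has no exceptional partition.

\section{The Interpolation Matrix}\label{setup}

We use affine coordinates and identify a monomial with its exponent. Translating $D$ multiplies every polynomial by a monomial, which is a unit at the general points. So we may allow $D\subset\Z^n$. Only equal multiplicities will be needed, and we write $m^{\times r}$ for $(m,\ldots,m)$.

Let $\qcal$ be the space of rational polynomials of degree at most $m-1$ on $\Q^n$. For $a\in\Q^n$, let $\nu(a)\in\qcal^*$ be evaluation at $a$. Let $t_1,\ldots,t_r$ be points whose $nr$ coordinates are independent variables, and let $\F$ be the field these generate over $\Q$. A subscript $\F$ denotes extension of scalars. For $a\in\Z^n$ put
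$$\kappa(a)=\big(t_1^a\,\nu(a),\ldots,t_r^a\,\nu(a)\big)\in(\qcal^*_\F)^r.$$
The next lemma is standard; compare \cite{Dumnicki,Paul}.

\begin{lemma}\label{matrix}
The dimension of $V^n_D(m^{\times r})$ equals the dimension of the space of $\F$-linear relations among the vectors $\kappa(a)$, $a\in D$.
\end{lemma}

\begin{proof}
At a point $t$ with nonzero coordinates, the operators $q(X_1\partial_1,\ldots,X_n\partial_n)$ with $q\in\qcal$ span the derivatives of order less than $m$. Hence $\sum\lambda_aX^a$ has multiplicity at least $m$ at $t$ exactly when $\sum\lambda_aq(a)t^a=0$ for all $q\in\qcal$. The rank of these equations at general points is their rank over $\F$.
\end{proof}

The triple is \emph{well-determined} if $\#D=r\dim\qcal$. For such triples, the notions of \cite{DJ,Paul} take the following form. We write $\Sigma E$ for the sum of the elements of a set $E\subset\Z^n$.

\begin{definition}\label{defs}
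A set $E$ is \emph{poised} if the $\nu(a)$, $a\in E$, form a basis of $\qcal^*$. An ordered partition $(E_1,\ldots,E_r)$ of $D$ is \emph{admissible} if all its parts are poised. An admissible partition is
\begin{enumerate}
\item \emph{exceptional} if no other admissible partition $(F_1,\ldots,F_r)$ has $\Sigma F_i=\Sigma E_i$ for all $i$;
\item a \emph{reduction algorithm} if each $E_i$ is the only poised subset of $E_1\cup\cdots\cup E_i$ with sum $\Sigma E_i$.
\end{enumerate}
\end{definition}

In \cite{Paul} the latter is called a full reduction algorithm. Section 3 of that paper observes that, for a well-determined triple, every full generalized reduction algorithm gives an exceptional partition.

In the Laplace expansion of the determinant of the $\kappa(a)$, an admissible partition contributes a nonzero multiple of $\prod_it_i^{\Sigma E_i}$, and all other partitions contribute zero. So a triple with an exceptional partition is non-special \cite{Paul}.

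\section{Partitions and Reductions in the Plane}\label{plane}

\begin{theorem}\label{DJfalse}
Let
$$D=\big(\{0,1,\ldots,23\}\times\{0\}\big)\cup\big(\{0,23\}\times\{\pm1,\pm2,\pm3\}\big).$$
The well-determined triple $(2,D,2^{\times12})$ has an exceptional partition, and hence is non-special. It has no reduction algorithm.
\end{theorem}

\begin{proof}
Here a poised set consists of three non-collinear points. The horizontal axis contains $24$ points of $D$, and a poised set contains at most two of them. So every part of an admissible partition has exactly two points on the axis.

List the twelve points off the axis as $q_1,\ldots,q_{12}$, beginning with the six whose first coordinate is $0$. Put
$$E_i=\{(2i-2,0),\ (2i-1,0),\ q_i\}.$$
Among the subsets of $D$ with $2i$ points on the axis and $i$ points off it, $E_1\cup\cdots\cup E_i$ minimizes the sum of the first coordinates. Every minimizer meets the axis in $\{0,\ldots,2i-1\}\times\{0\}$. Thus, if an admissible partition $(F_i)$ has the same sums as $(E_i)$, then $F_i$ and $E_i$ have the same two points on the axis. Their third points then agree as well, so $(E_i)$ is exceptional.

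Now let $E=\{(a,0),(b,0),(c,h)\}$ be a part of any admissible partition. We will find another poised subset of $D$ with the same sum, which shows that $E$ cannot be the last part of a reduction algorithm. By the symmetry $x\mapsto23-x$ we may assume $c=0$. Put $\sigma=a+b$, so that $1\leq\sigma\leq45$.

If $\sigma\geq24$, take $\{(0,0),(\sigma-23,0),(23,h)\}$. If $\sigma\leq23$, take $\{(\sigma,0),(0,h'),(0,h'')\}$, where $h'$ and $h''$ are distinct elements of $\{\pm1,\pm2,\pm3\}$ with sum $h$. These exist because $1=3-2$, $2=3-1$ and $3=1+2$.
\end{proof}

The axis in this example carries exactly as many monomials as there are conditions along it. In the plane, such a line only lowers the degree of the remaining problem by one. In three dimensions, lines of this kind can do much more.

\section{Prescribing Relations among Monomials}\label{relations}

From now on $n=3$, and $x_i$ denotes the first coordinate of $t_i$. Let $B$ be a finite set of positive integers.

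\begin{definition}
A subspace $C\subseteq\Q^B$ is \emph{sparse} if it is given by linear equations with coefficients $0,\pm1$, and each coordinate occurs in at most three of them. A \emph{rescaling} of $C$ is its image under an invertible diagonal matrix. We define
$$K_r(C)=\left\{\lambda\in\F^B\ \middle|\ \sum_{b\in B}\lambda_bc_bx_i^b=0\text{ for all $c\in C$ and $1\leq i\leq r$}\right\}.$$
\end{definition}

Rescaling $C$ does not change $\dim K_r(C)$. We write $\tilde B=\{(b,0,1)\mid b\in B\}$.

\begin{theorem}\label{tool}
Given the equations of a sparse $C\subseteq\Q^B$ and an integer $r\geq1$, one can compute an integer $m$, a subspace $U\subseteq\qcal^*$ and a set $X\subset\Z^3\smallsetminus\tilde B$ with the following properties.
\begin{enumerate}
\item\label{t1} The vectors $\kappa(a)$, $a\in X$, form a basis of $U_\F^r$.
\item\label{t2} The restrictions to $\tilde B$ of the polynomials annihilated by $U$ form a rescaling of $C$.
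\item\label{t3} For $D=X\cup\tilde B$ we have $\dim V^3_D(m^{\times r})=\dim K_r(C)$.
\end{enumerate}
The running time, the number $m$, and the absolute values of the coordinates of the points of $D$ are bounded by a polynomial in $r+\max B$.
\end{theorem}

We first realize $C$ by plane curves through simple base points. The base points lie on lines tangent to a parabola, whose intersections form an interpolation lattice of the kind studied by Chung and Yao \cite{CY}. The \emph{height} of a rational number is the larger of the absolute values of its numerator and denominator.

\begin{lemma}\label{planar}
Given a sparse $C\subseteq\Q^B$, one can compute an integer $e=O(\max B)$ and a finite set $Z\subset\Q^2$, disjoint from $B\times\{0\}$, such that
$$\left\{\big(q(b,0)\big)_{b\in B}\ \middle|\ q\in\Q[x,y],\ \deg q\leq e,\ q|_Z=0\right\}$$
is a rescaling of $C$. The running time, the size of $Z$ and the heights of its coordinates are bounded by a polynomial in $e$.
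\end{lemma}

\begin{proof}
Write each equation $S$ as $\sum_b\epsilon_{S,b}c_b=0$, and discard the trivial ones. Form a graph as follows. It has a vertex $0$, joined to a vertex $b$ for each $b\in B$. It has a vertex $S$ for each equation. Whenever $\epsilon_{S,b}\neq0$, it has a path $b,\beta,\beta',S$ through two new vertices. Label the vertices other than $0$ and the $b$ by the integers following $\max B$. After adding isolated vertices, the vertex set is $I=\{0,\ldots,e\}$, with $e=O(\max B)$.

Put $\varphi(\alpha,\gamma)=(\alpha+\gamma,\alpha\gamma)$. This map is injective on unordered pairs, and $\varphi(0,b)=(b,0)$. Composition with $\varphi$ identifies the polynomials $q$ of degree at most $e$ with the symmetric polynomials of degree at most $e$ in each of $\alpha$ and $\gamma$. Let $\Pi(T)=\prod_{j\in I}(T-j)$. By Lagrange interpolation, the formula
$$f(\alpha,\gamma)=\frac{q(\varphi(\alpha,\gamma))}{\Pi'(\alpha)\Pi'(\gamma)}$$
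gives a bijection between these $q$ and the symmetric functions $f$ on $I\times I$. Moreover, for $\alpha\in I$ and $u\in\Q\smallsetminus I$,
\begin{equation}\label{mark}
q(\varphi(\alpha,u))=0\quad\Longleftrightarrow\quad\sum_{\gamma\in I}\frac{f(\alpha,\gamma)}{u-\gamma}=0.
\end{equation}

We put into $Z$ all the points $\varphi(\alpha,\gamma)$ with $\alpha,\gamma\in I$ equal or non-adjacent. Vanishing at these points says that $f$ is supported on the edges of the graph. The other points of $Z$ have the form $\varphi(\alpha,u)$ with $\alpha\in I$ and $u\notin I$. We call such a $u$ a \emph{mark} at $\alpha$. By (\ref{mark}), a mark imposes one relation on the values of $f$ on the edges at $\alpha$. No point $(b,0)$ belongs to $Z$.

Suppose $b$ occurs in $n_b\leq3$ equations, so that it has $n_b+1$ edges. Give it the marks $e+1,\ldots,e+n_b$. The resulting relations form an $n_b\times(n_b+1)$ Cauchy matrix, all of whose maximal minors are nonzero. They are therefore equivalent to relations
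$$f(b,\beta)=\rho_{S,b}\,f(0,b),$$
one for each path $b,\beta,\beta',S$. Here $\rho_{S,b}$ is a nonzero rational number of height $e^{O(1)}$.

On each such path, give $\beta$ one mark $u$ and $\beta'$ one mark $u'$. These relations determine $f(\beta,\beta')$ and $f(\beta',S)$ from $f(b,\beta)$, and they give
$$f(\beta',S)=\frac{u-\beta'}{u-b}\cdot\frac{u'-S}{u'-\beta}\cdot f(b,\beta).$$
We choose the marks so that
$$\frac{u-\beta'}{u-b}\cdot\frac{u'-S}{u'-\beta}=\frac{\epsilon_{S,b}\,(e+1-\beta')}{\rho_{S,b}}.$$
This equation expresses $u'$ as an invertible fractional linear function of $u$. At most $e+2$ values of $u$ give $u'\in I\cup\{\infty\}$, so some integer $u$ with $e+1\leq u\leq2e+3$ will do. Then $u'$ has height $e^{O(1)}$.

Finally, give each vertex $S$ the mark $e+1$. In the presence of the preceding relations, the relation at $S$ reads
$$\sum_b\epsilon_{S,b}\,f(0,b)=0.$$
Thus, as $q$ ranges over the polynomials vanishing on $Z$, the vector $(f(0,b))_{b\in B}$ ranges exactly over $C$. Since $q(b,0)=\Pi'(0)\Pi'(b)f(0,b)$, the lemma follows.
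\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
Take $e$ and $Z$ from Lemma \ref{planar}, and let $m=e+1$. Place $Z$ in the plane of $\Q^3$ where the third coordinate is $1$. Let $\ell_1,\ldots,\ell_N$ be the lines joining its points to the origin, and let $u_j$ be a primitive integer vector on $\ell_j$. These lines miss $\tilde B$.

Let $W_j\subseteq\qcal$ consist of the polynomials vanishing on $\ell_1\cup\cdots\cup\ell_j$, and let $U_j\subseteq\qcal^*$ be its annihilator. Set $U=U_N$. The restrictions of the elements of $W_N$ to the plane of $Z$ vanish on $Z$. Conversely, a polynomial of degree at most $e$ on that plane which vanishes on $Z$ homogenizes to an element of $W_N$. So Property \ref{t2} follows from Lemma \ref{planar}.

The space $W_{j-1}$ is spanned by homogeneous polynomials. Hence the restrictions $s\mapsto q(su_j)$, for $q\in W_{j-1}$, form a space spanned by powers of $s$. If $s^\delta$ occurs and $\delta<e$, then $s^{\delta+1}$ occurs too, since we may multiply by the third coordinate. Writing $n_j=\dim U_j/U_{j-1}$, the powers that occur are therefore the $s^\delta$ with $e-n_j<\delta\leq e$. Define
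$$X_j=\{su_j\mid s=1,\ldots,rn_j\},\qquad X=X_1\cup\cdots\cup X_N.$$

For $a\in X_j$ we have $\kappa(a)\in(U_j)_\F^r$. In a suitable basis of $(U_j/U_{j-1})_\F^r$, these vectors are the columns of the square matrix $(s^\delta\tau_i^s)$. Its rows are indexed by the pairs $(i,\delta)$, and the elements $\tau_i=t_i^{u_j}$ are distinct and nonzero. Dividing column $s$ by $s^{e-n_j+1}$ turns the rows into the sequences $s^l\tau_i^s$ with $0\leq l<n_j$. These sequences are a basis for the solutions of the linear recurrence with characteristic polynomial $\prod_i(T-\tau_i)^{n_j}$. A solution is determined by $rn_j$ consecutive values, so the matrix is nonsingular. Property \ref{t1} follows by induction on $j$.

By Property \ref{t1}, the relations among the $\kappa(a)$ for $a\in D$ correspond bijectively to the relations modulo $U_\F^r$ among the $\kappa(a)$ for $a\in\tilde B$. Now $t_i^{(b,0,1)}$ is $x_i^b$ times a nonzero factor independent of $b$. So the latter relations are the $\lambda\in\F^B$ with
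$$\sum_{b\in B}\lambda_b\,q(b,0,1)\,x_i^b=0\qquad\text{for all $q\in W_N$ and all $i$.}$$
Property \ref{t2} and Lemma \ref{matrix} now give Property \ref{t3}.

The numbers $n_j\leq e+1$ are found by linear algebra over $\Q$ on matrices of polynomial size. The coordinates of the $u_j$ are $e^{O(1)}$ by Lemma \ref{planar}. This gives the stated bounds.
\end{proof}

\section{Constructions from Symbolic Matrices}\label{constructions}

Let $M$ be an $s\times s$ matrix whose nonzero entries have the form $\pm z_v$, where $z_1,\ldots,z_k$ are variables. Any instance of SDIT can be put in this form by multiplying its constant entries by one new variable, which does not change the rank.

\begin{theorem}\label{main}
From $M$ one can compute, in time polynomial in $s+k$, a triple $(3,D,m^{\times r})$ with $D\subset\N^3$ and $r=s+k+2$ such that
$$\#D\leq r\binom{m+2}{3}\qquad\text{and}\qquad\dim V^3_D(m^{\times r})=\corank M.$$
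The number $m$ and the degrees of the monomials in $D$ are bounded by a polynomial in $s+k$. In particular, the triple is special if and only if $\det M=0$.
\end{theorem}

There are two difficulties. The points play symmetric roles, so we cannot assign one variable to each point. Also, a variable may occur many times in $M$, while a monomial can be used only once. Lemma \ref{eta} deals with the first difficulty, and Proposition \ref{paths} with the second.

For $d\in\Z$ put
$$H(d)=\sum_{i=1}^r\frac{x_i^d}{\prod_{l\neq i}(x_i-x_l)},\qquad\eta_d=H(rd+r-1),\qquad\omega=\frac{(-1)^{r-1}}{x_1\cdots x_r}.$$
Let $h_j$ be the complete symmetric polynomial of degree $j$. It is classical that $H(d)=0$ for $0\leq d\leq r-2$, and that $H(d)=h_{d-r+1}(x_1,\ldots,x_r)$ for $d\geq r-1$. Replacing each $x_i$ by its inverse gives $H(d)=\omega\,h_{-1-d}(x_1^{-1},\ldots,x_r^{-1})$ for $d<0$. In particular,
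\begin{equation}\label{etas}
\eta_0=1,\qquad\eta_{-1}=\omega,\qquad\eta_d\neq0\ \text{ for all }d\in\Z.
\end{equation}

\begin{lemma}\label{eta}
If $k<r$, then the elements $\zeta_v=(-\omega)^v\eta_v$, for $1\leq v\leq k$, are algebraically independent over $\Q$.
\end{lemma}

\begin{proof}
Write $E(T)=\prod_i(1-x_iT)=1+a_1T+\cdots+a_rT^r$. The $a_j$ are algebraically independent, and $\omega$ depends only on $a_r$. We have $\eta_v=h_{rv}$ and $\sum_lh_lT^l=1/E(T)$. Hence $\partial h_l/\partial a_j=-g_{l-j}$, where $g_l$ is the coefficient of $T^l$ in $E(T)^{-2}$. That is, $g_l$ is the complete symmetric polynomial in $x_1,x_1,\ldots,x_r,x_r$.

Up to a nonzero factor, the Jacobian determinant of $\zeta_1,\ldots,\zeta_k$ with respect to $a_1,\ldots,a_k$ is thus $\det(g_{rv-j})_{1\leq v,j\leq k}$. By the Jacobi--Trudi identity \cite[I.3]{Macdonald}, this is the Schur polynomial of the partition $\big(k(r-1),\ldots,2(r-1),r-1\big)$, evaluated at $x_1,x_1,\ldots,x_r,x_r$. The partition has $k\leq2r$ parts, so the value is positive when all the $x_i$ are positive.
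\end{proof}

\begin{definition}
A \emph{pattern} is a square matrix $A=(A_{gy})$ with entries $0,\pm1$, whose rows are labeled by distinct integers $g$ and whose columns are labeled by distinct integers $y$. A row and a column may have the same label. We write $A[\eta]$ for the matrix $(A_{gy}\,\eta_{y-g})$.
\end{definition}

Adding the same integer to all the labels does not change $A[\eta]$.

\begin{lemma}\label{blocks}
Let $r\geq2$, and let $A$ be a pattern with labels in $\{1,\ldots,L\}$ and at most $r-1$ nonzero entries in each row. Then there is a sparse $C\subseteq\Q^B$, with $\max B\leq rL$ and $\#B=r\dim C$, such that $\dim K_r(C)=\corank A[\eta]$.
\end{lemma}

\begin{proof}
To each row $g$ attach the block $B_g=\{rg-r+1,\ldots,rg-1\}$, and to each column $y$ attach the integer $ry$. Let $B$ be the disjoint union of all of these. For each nonzero $A_{gy}$ choose $b(g,y)\in B_g$, using different elements for different $y$. Define $C$ by the equations
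$$c_b=c_{b+1}\quad(b,b+1\in B_g),\qquad\qquad c_{ry}=\sum_gA_{gy}\,c_{b(g,y)}.$$
Then $C$ is sparse. It has a basis with one vector for each row, so $\#B=r\dim C$. In terms of this basis, $K_r(C)$ is defined by
$$\sum_{b\in B_g}\lambda_bx_i^b+\sum_yA_{gy}\lambda_{ry}x_i^{ry}=0\qquad\text{for all $g$ and $i$.}$$

Fix $g$ and divide the $i$th equation by $x_i^{rg-r+1}$. The unknowns $\lambda_b$ with $b\in B_g$ now multiply the vectors $(x_1^l,\ldots,x_r^l)$, $0\leq l\leq r-2$. These vectors are a basis for the kernel of the functional
$$(w_1,\ldots,w_r)\longmapsto\sum_i\frac{w_i}{\prod_{l\neq i}(x_i-x_l)}.$$
So the $r$ equations can be solved for these unknowns if and only if $\sum_yA_{gy}\eta_{y-g}\lambda_{ry}=0$, and the solution is then unique. Hence $K_r(C)\cong\ker A[\eta]$.
\end{proof}

\begin{proposition}\label{paths}
Let $r>k$. From $M$ one can compute a pattern $A$ such that $\corank A[\eta]=\corank M$. Its labels are $O(s^2(s+k))$, and each of its rows has at most $\max\{s,2\}$ nonzero entries.
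\end{proposition}

\begin{proof}
Begin with the rows $1,\ldots,s$ and the columns $-1,\ldots,-s$. For each nonzero entry $M_{ij}=\epsilon z_v$, we join row $i$ to column $-j$ by a path of new columns and rows. Put $\mu=i+j+v$, and let $p$ be a large integer depending on the entry. The path starts at row $i$ and continues as follows. The right-hand column of the table gives the factor $\eta_{y-g}$ belonging to the step just taken.
$$\begin{array}{ll|l}
\text{column}&p+i&\eta_p\\
\text{row}&p+i&\eta_0\\
\text{column}&p+i-1&\eta_{-1}\\
\quad\vdots&&\ \vdots\\
\text{row}&p+i-\mu+1&\eta_0\\
\text{column}&p+i-\mu=p-j-v&\eta_{-1}\\
\text{row}&3p-j-v&\eta_{-2p}\\
\text{column}&3p-j&\eta_v\\
\text{row}&2p-j&\eta_p\\
\text{column}&-j&\eta_{-2p}
\end{array}$$
The pair of factors $\eta_0,\eta_{-1}$ occurs $\mu$ times. Set $A_{gy}=\epsilon$ for the first step and $A_{gy}=1$ for the other steps. Entries of $A$ lying on no path are zero. The path adds $\mu+2$ rows and $\mu+2$ columns, so $A$ is square.

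Every new label is within $s+k$ of $p$, $2p$ or $3p$, and every original label is within $s+k$ of $0$. For the $l$th nonzero entry of $M$ take
$$p=(2s+2k+1)(2s^2+l).$$
The numbers $2s^2+l$, $2(2s^2+l)$ and $3(2s^2+l)$, for $1\leq l\leq s^2$, are all distinct. So no two rows, and no two columns, receive the same label.

Consider the equation $A[\eta]\,\xi=0$. Each new row has exactly two nonzero entries, by (\ref{etas}). It determines the coordinate of $\xi$ in the preceding column of its path from the coordinate in the following column. Working backward along the path, we find
$$\xi_{p+i}=\left(-\frac{\eta_{-1}}{\eta_0}\right)^{\mu}\left(-\frac{\eta_v}{\eta_{-2p}}\right)\left(-\frac{\eta_{-2p}}{\eta_p}\right)\xi_{-j}.$$
The path therefore contributes
$$\epsilon\,\eta_p\,\xi_{p+i}=(-\omega)^{i+j}\,\epsilon\,\zeta_v\,\xi_{-j}$$
to the equation of row $i$. After the new rows and columns are eliminated, we are left with $M(\zeta_1,\ldots,\zeta_k)$, with row $i$ multiplied by $(-\omega)^i$ and column $j$ by $(-\omega)^j$. By Lemma \ref{eta}, this matrix has the same corank as $M$.
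\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the pattern $A$ of Proposition \ref{paths} and translate its labels to be positive. Since $r-1\geq\max\{s,2\}$, Lemma \ref{blocks} gives a sparse $C$. Theorem \ref{tool} then gives $m$, $U$ and $D$ with
$$\dim V^3_D(m^{\times r})=\dim K_r(C)=\corank A[\eta]=\corank M.$$
By Properties \ref{t1} and \ref{t2} of that theorem,
$$\#D=r\dim U+r\dim C\leq r\dim\qcal=r\binom{m+2}{3}.$$
Every step respects the polynomial bounds. Finally, translate $D$ into $\N^3$.
\end{proof}

\section{Applications}\label{applications}

\subsection{The complexity of speciality}

Fix $n$. We measure a triple by $d+r+\sum m_i$, where $d$ is the largest degree of a monomial in $D$. With this convention the whole interpolation matrix has polynomial size, so the hardness below does not come from writing large numbers in binary.

\begin{corollary}\label{complete}
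For each $n\geq3$, deciding whether a triple $(n,D,\mathbf m)$ is special is equivalent to SDIT under deterministic polynomial-time reductions. The same holds for triples with equal multiplicities.
\end{corollary}

\begin{proof}
Theorem \ref{main} reduces SDIT to speciality for $n=3$. For $n>3$, regard the same monomials as monomials in $n$ variables. Both the dimension and the expected dimension, which is $0$, are unchanged.

Conversely, a triple is special exactly when its interpolation matrix does not have full rank. Make this matrix square by adding rows or columns of new variables; the result is singular exactly when the triple is special. Each entry is an integer times a monomial, and is computed by an arithmetic formula of polynomial size. The standard conversion of formulas into determinants \cite{Valiant}, applied to each entry by a Schur complement, produces an equivalent instance of SDIT.
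\end{proof}

Kabanets and Impagliazzo \cite{KI} proved that if SDIT is in $\mathsf{NP}$, then either $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size. This gives the following.

\begin{corollary}\label{lower}
Suppose that the speciality of triples in $\proj^3$ can always be certified by a witness of polynomial size which can be checked in deterministic polynomial time. Then either $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size.
\end{corollary}

\begin{remark}
The corollary does not say that no such criterion exists. It says that a description of all special triples in $\proj^3$ by efficiently checkable obstructions, such as $(-1)$-curves are expected to provide for complete triples in $\proj^2$, would prove one of these lower bounds. The number of points must be allowed to grow in Corollary \ref{complete}. For fixed $n$ and $r$, the interpolation matrix involves boundedly many variables, and its rank can be found by evaluation on a grid of polynomial size.
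\end{remark}

\subsection{A non-special triple with no exceptional partition}

Theorem \ref{DJfalse} leaves open the possibility that exceptional partitions detect every non-special triple. They do not, even for two points.

\begin{theorem}\label{noexc}
There is a well-determined non-special triple $(3,D,m^{\times2})$ with no exceptional partition, and hence with no full generalized reduction algorithm in the sense of \cite{Paul}.
\end{theorem}

\begin{proof}
Let $B=\{2,3,4,5,6,8\}$, and let $C$ be the sparse subspace given by
$$c_3=c_2+c_4,\qquad c_6=c_4+c_8,\qquad c_5=c_2-c_8.$$
Let $w_b\in C^*$ be the $b$th coordinate. In the basis $w_2,w_4,w_8$, the determinant of any three of the $w_b$ is $0$ or $\pm1$. Let $\Delta(\tau)$ be the determinant of the six vectors $(w_b,\tau^bw_b)$. Column operations give
$$\pm\Delta(\tau)=\det\begin{pmatrix}
\tau^3-\tau^2&0&\tau^5-\tau^2\\
\tau^3-\tau^4&\tau^6-\tau^4&0\\
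0&\tau^6-\tau^8&\tau^8-\tau^5
\end{pmatrix}=2\tau^{11}(\tau-1)(\tau^2-1)(\tau^3-1).$$
Taking $\tau=x_2/x_1$, we see that $K_2(C)=0$.

Call an ordered partition $(B_1,B_2)$ of $B$ \emph{good} if both parts index bases of $C^*$. In the Laplace expansion of $\Delta$, each good partition contributes $\pm\tau^{\Sigma B_2}$, and the others contribute zero. All the coefficients of $\Delta$ are even. So for every good partition there is a different good partition with the same sums.

Apply Theorem \ref{tool} with $r=2$. The vectors $\kappa(a)$ for $a\in X\cup\tilde B$ are independent. The vectors $\kappa(a)$ for all $a\in\Z^3$ span $(\qcal_\F^*)^2$, because a polynomial can have arbitrary jets at two points. Hence $X\cup\tilde B$ extends to a set $D$ whose vectors form a basis. The triple $(3,D,m^{\times2})$ is well-determined and non-special.

Let $(E_1,E_2)$ be an admissible partition of $D$. We have $\nu(X)\subseteq U$ and $\#X=2\dim U$, so each $E_i\cap X$ gives a basis of $U$. Modulo $U$, the vectors $\nu(b,0,1)$ are identified with nonzero multiples of the $w_b$, by Property \ref{t2}. They span a space of dimension three, and each $E_i\cap\tilde B$ is independent in it. So $(E_1,E_2)$ induces a good partition of $B$.

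Replace it by a different good partition with the same sums, and leave the rest of $(E_1,E_2)$ unchanged. This alters neither the size of $E_i\cap(X\cup\tilde B)$ nor the span of its image under $\nu$, so both parts remain poised. Their sums are also unchanged. Thus $(E_1,E_2)$ is not exceptional.
\end{proof}

\begin{remark}
The third dimension is used only in the proof of Theorem \ref{tool}, where we take the cone over the base points $Z$. We do not know whether Corollary \ref{complete} or Theorem \ref{noexc} holds for $n=2$. Nor do we know whether every non-special complete triple admits a reduction algorithm.
\end{remark}

\end{document}
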